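\documentclass{article}
\usepackage{amssymb,amsmath}

\begin{document}
\title{The remainders of the pentagonal series divided by a few factors of the infinite product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

1. Let $E=(1-x)(1-x^2)(1-x^3)\cdots$. Euler's theorem\footnote{L. Euler, \emph{Evolutio producti infiniti \dots\ in seriem simplicem}, E541, translated by J. Bell.} is the expansion
\[
E=\sum_{j\ge0}(-1)^jx^{j(3j+1)/2}(1-x^{2j+1}).
\]
If the sum is stopped before $j=k$, where always $k\ge1$, the error is $(-1)^kR_k$, with
\[
R_k=\sum_{j\ge k}(-1)^{j-k}x^{j(3j+1)/2}(1-x^{2j+1}).
\]
Write $X\succeq Y$ when $X-Y$ has no negative coefficient. Andrews and Merca\footnote{G. E. Andrews and M. Merca, \emph{The truncated pentagonal number theorem}, J. Combin. Theory Ser. A 119 (2012), 1639--1643.} sharpened Euler's theorem by showing that $R_k/E\succeq0$. We say that a set of factors of the product \emph{suffices} for a remainder if the remainder divided by these factors alone is $\succeq0$. A set containing one that suffices also suffices, so the fewer the factors, the stronger the statement.

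Yao, Zhou and Liu found eight triples of factors that suffice for every $R_k$. Zhou showed that any three factors with pairwise coprime exponents suffice when $k$ is large, and Liu and Liao treated four or five pairwise coprime exponents.\footnote{N. H. Zhou, \emph{Positivity and tails of pentagonal number series}, J. Combin. Theory Ser. A 208 (2024), 105933; J.-C. Liu, arXiv:2409.19907; J.-C. Liu and K.-L. Liao, arXiv:2411.04726. Zhou credits the triple $1,2,3$ to Yao, and an earlier observation that fewer factors may be enough to Chan, Ho and Mao.}

2. The question has a finer form in two variables. With $t_j=j(j+1)/2$, Jacobi's triple product identity is
\[
P=\prod_{n\ge1}(1-zq^{n-1})(1-q^n/z)(1-q^n)=\sum_{j\ge0}(-1)^jq^{t_j}z^{-j}(1-z^{2j+1}),
\]
and its remainders are
\[
T_k=\sum_{j\ge k}(-1)^{j-k}q^{t_j}z^{-j}(1-z^{2j+1}).\tag{1}
\]
For $z=x$, $q=x^3$ these become $E$ and $R_k$.

Mao and Yee proved that the whole product $P$ suffices in the specializations to one variable proposed by Andrews--Merca and Guo--Zeng, and Wang and Yee proved it in two variables.\footnote{R. Mao, J. Combin. Theory Ser. A 130 (2015), 15--25; A. J. Yee, ibid., 1--14; C. Wang and A. J. Yee, ibid. 166 (2019), 382--392.} Merca conjectured, for these specializations, that the factors $1-q^n$ can be omitted. In 2026 Ding and Sun proved this in two variables.\footnote{M. Merca, Exp. Math. 30 (2021), 364--371; X. Ding and L. H. Sun, \emph{A combinatorial proof for the positivity of the normalized Jacobi triple product tails}, arXiv:2606.27507. They had treated each specialization for large $k$ in arXiv:2411.13818.} Their denominator is still infinite. Zhou has conjectured that, for every $d\ge2$, the coefficient of $z^mq^{t_k+n}$ in
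\[
\frac{T_k}{(1-z)\prod_{i=1}^d(1-zq^i)(1-q^i/z)}\tag{2}
\]
is positive whenever $n\ge0$ and $|m|\le n+k$, and has proved the limiting case $d=\infty$.\footnote{N. H. Zhou, \emph{Positivity and tails of Jacobi theta series}, arXiv:2607.10968, Conjecture 1.3. This is the positivity part of a conjecture from Zhou's 2024 paper, and it is the only part considered here.}

We shall prove this conjecture for all $d\ge2$. We shall also show that four factors of $P$ suffice for every $T_k$, while three never do. These results are collected in \S13. Afterwards we determine all sets of factors, of $E$ and of $P$, that suffice for every large $k$ (\S20).

3. Put $A=zq$, $B=q/z$, $C=zq^2$, $D=q^2/z$, and
\[
H=\frac{T_k}{1-z}=\sum_{j\ge k}(-1)^{j-k}q^{t_j}(z^{-j}+\dots+z^j),\qquad F=\frac{H}{(1-A)(1-B)}.
\]
Both series are unchanged by $z\mapsto1/z$. For $m\ge0$, let $q^mf_m$ be the coefficient of $z^{\pm m}$ in $F$. We compute it from the product of two geometric series,
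\[
\frac1{(1-zq^a)(1-q^b/z)}=\frac1{1-q^{a+b}}\sum_{i\in\mathbb Z}z^iq^{w(i)},\qquad w(i)=\max(ai,-bi).\tag{3}
\]

Let $[r]=1+q+\dots+q^{r-1}$ and $G_r=[r][r+1]/[2]$, both taken as $0$ for $r\le0$. For $r\ge1$,
\[
\begin{aligned}
G_r&=G_{r-1}+q^{r-1}[r]\\
&=qG_{r-1}+(1+q^2+\dots+q^{2r-2})\\
&=q^2G_{r-1}+[r].
\end{aligned}\tag{4}
\]
In particular $G_r\succeq G_{r-1}\succeq0$. The expression $(1-q)\sum_{i=m-j}^{m+j}q^{|i|}$ equals $q^{m-j}-q^{m+j+1}$ if $j\le m$, and $1+q-q^{j-m+1}-q^{m+j+1}$ if $j>m$. In both cases
\[
\frac{q^{t_j-m}}{1-q^2}\sum_{i=m-j}^{m+j}q^{|i|}=\frac{q^{t_{j-1}}-q^{t_{j+1}}}{(1-q)(1-q^2)}-q^{t_{j-1}}G_{j-m}.
\]
Sum over $j\ge k$ with alternating signs. The left side gives $f_m$ by (3), and the fractions on the right telescope. With
\[
U_n=q^{t_{n-2}}G_{n-m-1}-q^{t_{n-1}}G_{n-m},
\]
we obtain
\[
f_m=q^{t_{k-1}}\Bigl(\frac{[k]}{1-q^2}-G_{k-m}\Bigr)+U_{k+2}+U_{k+4}+\cdots.\tag{5}
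\]

4. Write $X\succeq_eY$ when $(X-Y)/(1-q^e)\succeq0$. Thus $q^i\succeq_eq^j$ if $j-i$ is a nonnegative multiple of $e$. Such relations may be added, and multiplied by series that are $\succeq0$.

Since $G_{k-m}\preceq G_k$, the first term of (5) is
\[
\succeq \frac{q^{t_k+1}[k]}{1-q^2}\succeq q^{t_k+1}+q^{t_k+3}+q^{t_k+5}+\cdots.
\]
The second line of (4) gives
\[
U_n\succeq_1-q^{t_{n-1}}(1+q^2+\dots+q^{2n-2}),
\]
where the exponents run from $t_{n-1}$ to $t_{n+1}-3$. As $n$ takes the values $k+2,k+4,\dots$, the exponents of these negative terms begin at $t_{k+1}$ and increase by at least $2$ at each step. The $i$th of them is therefore no smaller than the $i$th of $t_k+1,t_k+3,\dots$. Hence $f_m\succeq_10$ for all $m$, that is,
\[
\frac{T_k}{(1-z)(1-A)(1-B)(1-q)}\succeq0.\tag{6}
\]

5. To do without the factor $1-q$, we arrange the terms differently. Identify the monomial $z^\alpha B^\beta$ with the point $(\alpha,\beta)$. After division by $(1-z)(1-B)$, the $j$th term of (1) is $(-1)^{j-k}$ times the sum of the points with
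\[
t_{j-1}\le\alpha<t_{j+1},\qquad\beta\ge t_j.
\]
A column with $t_{n-1}\le\alpha<t_n$ meets only the terms $j=n-1$ and $j=n$. Consequently
\[
\frac{T_k}{(1-z)(1-B)}=\Sigma+Q_{k+1}-Q_{k+2}+Q_{k+3}-\cdots,
\]
where $\Sigma$ is the sum over the strip $t_{k-1}\le\alpha<t_k$, $\beta\ge t_k$, and $Q_n$ is the sum over the square $t_{n-1}\le\alpha,\beta<t_n$.

Set $u=2\beta-\alpha$ and $v=2\alpha-\beta$. Then $z^mq^N$ has $u=N-m$ and $v=u+3m$, and the values of $(u,v)$ for $A,B,C,D$ are
\[
(0,3),\quad(2,-1),\quad(1,4),\quad(3,0).
\]
Say that $p'$ \emph{precedes} $p$ if $p=p'A^iD^j$ with integers $i,j\ge0$. This means that
\[
u'\le u,\qquad v'\le v,\qquad u'\equiv u\pmod3,
\]
and it implies $(p'-p)/((1-A)(1-D))\succeq0$. For $k\ge2$ we shall match each negative point with its own positive point preceding it.\footnote{Ding and Sun also inject negative blocks into earlier positive ones. Their blocks are sets of pairs of partitions, and their map rests on a bijection of Konan.}

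6. Let $k\ge2$, and let $Q_n$ be a negative square, so that $n\ge4$. For $0\le i,j\le n-2$, match the point $(t_{n-2}+i,\,t_{n-2}+j)$ of $Q_{n-1}$ with the point $(t_{n-1}+i+e,\,t_{n-1}+j)$ of $Q_n$, where $e$ is given by the following table. Congruences here and in \S7 are modulo $3$.
\[
\begin{array}{c|l|c}
n&e&c\\\hline
\equiv0&-1\text{ if }i\equiv1,\text{ otherwise }2&1\\
\equiv1&3\text{ if }i\equiv0,\text{ otherwise }0&0\\
\equiv2&1&0
\end{array}
\]
In each case $i\mapsto i+e$ is a bijection onto $\{0,\dots,n-1\}\setminus\{c\}$. From the first point to the second, $u$ increases by $n-1-e$, a nonnegative multiple of $3$, and $v$ increases by $n-1+2e\ge0$. So the first point precedes the second.

There remain $2n-1$ points of $Q_n$, namely the top row and the rest of the column numbered $c$. Their values of $u-t_{n-2}$ are
\[
\begin{array}{ll}
\text{in the column:}&n-1-c+2j\quad(0\le j\le n-2),\\
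\text{in the row:}&2n-2,\ 2n-1,\ \dots,\ 3n-3.
\end{array}
\]
All these values are at least $3$.

7. We match the remaining points with points of the strip. Since $k\ge2$, the strip contains the columns $\alpha=t_k-1$ and $\alpha=t_k-2$. For each $u>t_k$ these two columns contain exactly one point $\pi_u$ with that value of $u$. It has $v<t_k$, whereas every point of a negative square $Q_n$ has $v\ge t_{n-2}\ge t_k$. Thus only the conditions on $u$ need attention.

Reserve for $Q_n$ the $2n-1$ points $\pi_u$ with
\[
u-t_{n-2}=3,4,\dots,2n+1.
\]
The last has $u=t_n+2$, so the sets reserved for different squares are disjoint. Discarding complete triples of residues from our three lists of values leaves the following residues.
\[
\begin{array}{c|ccc}
n&\text{column}&\text{row}&\text{reserved}\\\hline
\equiv0&0,1&\text{none}&0,1\\
\equiv1&\text{none}&0&0\\
\equiv2&1&2,0&\text{none}
\end{array}
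\]
Hence each residue class contains as many remaining points as reserved points.

First match the column values below $2n-2$, and the four row values $2n-2,\dots,2n+1$, with the equal reserved values. Every value still unmatched in $Q_n$ is then at least $2n-2$, and every unused reserved value is below $2n-2$. Any bijection between them that respects residues completes the matching.

The points $\pi_{t_k+1}$ and $\pi_{t_k+2}$ were never used. So for $k\ge2$,
\[
\frac{T_k}{(1-z)(1-A)(1-B)(1-D)}\succeq\frac{\pi_{t_k+1}+\pi_{t_k+2}}{(1-A)(1-D)}\succeq0.\tag{7}
\]

8. In \S\S8--10 let $k=1$. Then (5) reads
\[
f_m=\frac1{1-q^2}+U_1+U_3+U_5+\cdots,
\]
and in particular
\[
f_0=q+2q^2-2q^5+O(q^6),\qquad f_1=1+q+q^2+O(q^3).
\]
The coefficient of $z^0q^5$ on the left of (7) is now $-2+1=-1$, so we must use the fifth factor $1-C$. Because $CD=q^4$, we work with $\succeq_4$.

Let $n$ be odd and $r=n-m\ge1$; for $r\le0$ we have $U_n=0$. Since $t_{n-1}-t_{n-2}=n-1$, the third and first lines of (4) give
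\[
\begin{array}{ll}
U_n\succeq_4-q^{t_{n-1}}[r]&\text{if }n\equiv3\pmod4,\\
U_n\succeq_4-q^{t_{n-1}}q^{r-1}[r]&\text{if }n\equiv1\pmod4.
\end{array}
\]
In the second case $n-1$ is a multiple of $4$. If $m=0$, it follows that $[n]\succeq_4q^{r-1}[r]$. If $m\ge1$, the exponents of $q^{r-1}[r]$ are distinct modulo $n-1$, and reducing them gives $[n-1]\succeq_4q^{r-1}[r]$. Therefore, with
\[
\phi=\frac1{1-q^2}-\sum_{n\text{ odd}}q^{t_{n-1}}[n],\qquad
\psi=\frac1{1-q^2}-\sum_{n\text{ odd}}q^{t_{n-1}}[n-1],
\]
we have
\[
f_0\succeq_4\phi,\qquad f_m\succeq_4\psi\succeq\phi+1+q^5\quad(m\ge1).\tag{8}
\]

9. We now combine $\phi$ and $\psi$ in two ways. For $n\ge3$,
\[
[n-1]+q[n]=[n+1]+q[n-2],\qquad[n]+q^3[n-1]=[n+2]+q^3[n-3].
\]
Cancel the blocks $q^{t_{n-1}}[n+1]$ against $(1+q)/(1-q^2)=1/(1-q)$, and the blocks $q^{t_{n-1}}[n+2]$ against $(1+q^3)/(1-q^2)=1/(1-q)-q$. What remains is
\begin{align*}
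\psi+q\phi&=1+\sum_{n=3,5,7,\dots}q^{t_{n-2}+1}(1-q^{n-1})[n-2],\\
\phi+q^3\psi&=q^2+\sum_{n=5,7,9,\dots}q^{t_{n-2}+2}(1-q^n)[n-3].
\end{align*}
A product $(1-q^i)[j]=(1-q^j)[i]$ is $\succeq_40$ if $4$ divides $i$ or $j$. This disposes of the terms with $n\equiv1\pmod4$ in the first sum, and of those with $n\equiv3\pmod4$ in the second. For the other terms it gives, respectively,
\begin{align*}
(1-q^{n-1})[n-2]&=1-q^{n-1}+q(1-q^{n-1})[n-3]\succeq_41-q^{n-1},\\
(1-q^n)[n-3]&=1-q^{2n-4}+q(1-q^{n-1})[n-4]\succeq_41-q^{2n-4}.
\end{align*}
Hence
\begin{align*}
\psi+q\phi&\succeq_41+\sum_{n=3,7,11,\dots}(q^{t_{n-2}+1}-q^{t_{n-1}+1}),\\
\phi+q^3\psi&\succeq_4q^2+\sum_{n=5,9,13,\dots}(q^{t_{n-2}+2}-q^{t_n-1}).
\end{align*}
The first negative terms are $-q^4$ and $-q^{14}$; pair them with $1$ and $q^2$. Pair every later negative term with the positive term of the preceding bracket. The exponents then differ by $5(n-3)$ in the first sum and by $6(n-3)$ in the second, and these are positive multiples of $4$. So both series are $\succeq_40$. By (8),
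\[
\begin{aligned}
f_{m+1}+qf_m&\succeq_40,\qquad f_m+q^3f_{m+1}\succeq_40&&(m\ge0),\\
f_m+q^3f_{m+1}&\succeq_41+q^5&&(m\ge1).
\end{aligned}\tag{9}
\]

10. Let $L=F/((1-C)(1-D))$, which is the series (2) with $d=2$. By (3), the coefficient of $z^m$ in $L$, for $m\ge0$, is $q^m/(1-q^4)$ times
\[
\cdots+q^6f_{m+2}+q^3f_{m+1}+\sum_{i=0}^mq^if_{m-i}+q^{m+3}f_1+q^{m+6}f_2+\cdots.\tag{10}
\]
By (9), any two neighbouring terms of this chain have a sum $\succeq_40$. We may divide the chain into such pairs so that any chosen pair of neighbours is one of them. Thus (10) is $\succeq_4$ the sum of any two neighbours, and in particular $L\succeq0$.

11. We can now prove strict positivity in $L$ for every $k$. By symmetry it is enough to consider $z^mq^N$ with
\[
m\ge0,\qquad N\ge t_k,\qquad u=N-m\ge t_{k-1}.
\]

Suppose first that $u\le t_k$. Among $A,B,C,D$, only $A$ leaves $u$ unchanged, and the others increase it. The only negative monomial of $H$ with $u\le t_k$ is $z^{k+1}q^{t_{k+1}}$. It contributes $-1$ if $u=t_k$ and $m\ge k+1$, and otherwise nothing. When it contributes, the product $zq^{t_k}\cdot CA^{m-2}$ cancels it. In every case the product $z^{t_k-u}q^{t_k}\cdot A^{N-t_k}$ contributes a further $+1$.

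Suppose next that $u>t_k$ and $k\ge2$. By (7),
\[
L\succeq\frac{\pi_{t_k+1}+\pi_{t_k+2}+C\pi_{t_k+2}}{(1-A)(1-D)}.
\]
The three points in the numerator have $u$ equal to $t_k+1$, $t_k+2$, $t_k+3$, and all have $v\le t_k$. So one of them precedes $z^mq^N$, and the coefficient is positive.

Suppose finally that $k=1$ and $u\ge2$. We want the coefficient of $q^u$ in (10) divided by $1-q^4$. By \S10 and (9), the series (10) is $\succeq_4q^{3i}(1+q^5)$ whenever $i\ge0$ and $m+i\ge1$. Taking $i=1,2,3$ settles $u=3$ and all $u\ge6$. Taking $i=0$ settles $u=4,5$ when $m\ge1$. The series (10) is also $\succeq_4\phi+q^3\psi=q^2+O(q^8)$, which settles $u=2$. There remain $u=4,5$ with $m=0$, and for these the expansions in \S8 give
\[
\frac{f_0+2q^3f_1+\cdots}{1-q^4}=q+2q^2+2q^3+2q^4+q^5+O(q^6).
\]

12. Let us see that three factors of $P$ never suffice. If $1-z$ is absent from a set of factors, the quotient has the term $-z^{k+1}q^{t_k}$. If $1-z$ is present but there is no factor $1-zq^a$ with $a\ge1$, the quotient has the term $-z^{k+1}q^{t_{k+1}}$. In the same way a factor $1-q^b/z$ is needed. So only the sets $\{1-z,\ 1-zq^a,\ 1-q^b/z\}$ have to be examined.

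If such a set sufficed for $T_k$, then on multiplying the quotient by $[a+b]$ and using (3) we should find that all the numbers
\[
\gamma(m,N)=\sum_{j\ge k}(-1)^{j-k}\,\#\{i:\ |i-m|\le j,\ w(i)\le N-t_j\}
\]
are nonnegative. Fix $\mu,\tau\in[0,1)$, put $h=2(a+b)$, and take
\[
m=\lfloor\mu J\rfloor,\qquad N=t_J+\lfloor\tau J\rfloor,\qquad J\to\infty.
\]
The terms with $j>J$ vanish. For $j\le J-h$ and $J$ large we have $N-t_j\ge2J\max(a,b)$, so all $2j+1$ values of $i$ are counted. These terms add up to $k+(-1)^{J-k}(J-h+1)$. For $j=J-l$ with $0\le l<h$ we have $N-t_j=(\tau+l)J+O(1)$. Therefore $(-1)^{J-k}\gamma(m,N)/J$ tends to
\[
\omega(\tau)=1+\sum_{l=0}^{h-1}(-1)^l\Bigl\{\min\Bigl(1+\mu,\frac{\tau+l}a\Bigr)+\min\Bigl(1-\mu,\frac{\tau+l}b\Bigr)\Bigr\}.
\]
The right derivative of $\omega$ at $0$ is
\[
\frac1a\sum_{0\le l<a(1+\mu)}(-1)^l+\frac1b\sum_{0\le l<b(1-\mu)}(-1)^l.
\]
Choose $\mu=0$ if $a$ is odd and $\mu=1/(2a)$ if $a$ is even. The first sum is then $1$, and the second is $0$ or $1$. Hence $\omega(\tau)\ne0$ for some $\tau$, and $\gamma(m,N)$ is negative for all large $J$ of one parity.

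13. Further factors in the denominator cannot decrease the coefficients of a series that is $\succeq0$. So (6), (7) and \S\S10--12 establish the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $k\ge1$.}
\begin{enumerate}
\item[(a)] \emph{For every $d\ge2$, $n\ge0$ and $|m|\le n+k$, the coefficient of $z^mq^{t_k+n}$ in {\rm(2)} is positive, as Zhou conjectured.}
\item[(b)] \emph{The four factors $1-z$, $1-q/z$, $1-q$, $1-zq$ suffice for $T_k$.}
\item[(c)] \emph{The four factors $1-z$, $1-q/z$, $1-zq$, $1-q^2/z$ suffice for $T_k$ if and only if $k\ge2$.}
\item[(d)] \emph{No set of three or fewer factors of $P$ suffices for $T_k$.}
\end{enumerate}

Thus the infinite denominator in the theorem of Ding and Sun, and in every case of Merca's conjecture, may be cut down to five factors, and to four once $k\ge2$. In Euler's variable, with $z=yx$ and $q=x^3$, part (b) says that
\[
\frac{\sum_{j\ge k}(-1)^{j-k}x^{j(3j+1)/2}(y^{-j}-y^{j+1}x^{2j+1})}{(1-yx)(1-x^2/y)(1-x^3)(1-yx^4)}\succeq0.
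\]
The inequality of Andrews and Merca therefore holds with only the first four factors of the product, and for each power of $y$ separately.

\begin{center}
{\Large Division by an arbitrary set of factors}
\end{center}

14. We now ask which sets of factors, finite or infinite, suffice for all large $k$. For $P$, \S12 shows that the set must have at least four members, among them $1-z$, some $1-zq^a$ and some $1-q^b/z$, with $a,b\ge1$. Moreover the exponents of $q$ can have no common divisor $g>1$. For otherwise, whenever $g\nmid k+1$, the coefficient of $q^{t_{k+1}}$ in the quotient is $-(z^{-k-1}+\dots+z^{k+1})$.

For $E$, put $g_k=k(3k+1)/2$, so that
\[
R_k=x^{g_k}(1-x^{2k+1}-x^{3k+2}+x^{5k+5}+\cdots).
\]
If the exponents of the chosen factors have a common divisor $g>1$, then one of the coprime numbers $2k+1$, $3k+2$ is not a multiple of $g$, and the corresponding coefficient of the quotient is negative. If at most two factors sufficed, then multiplying by a series $\succeq0$ would give $R_k/(1-x)^2\succeq0$. But the coefficient of $x^{g_k+5k+4}$ in this series is $-2$.

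We shall show that there are no other obstacles. An infinite set satisfying the conditions contains a finite one that does, so from now on the set is finite and fixed. Constants implied by $O$ and $\gg$ may depend on this set, but not on $k$.

15. We first show that certain quotients have bounded coefficients.\footnote{The cancellation reflects the vanishing of the product at roots of unity, noted by Euler in \S18 of E541 and pursued by him in E542.} We have
\[
T_k=(-1)^k\sum(-1)^jq^{t_j}z^{-j},\qquad R_k=(-1)^k\sum(-1)^jx^{j(3j+1)/2},
\]
where the sums are over $j\ge k$ and $j\le-k-1$.

A coefficient of $R_k/(1-x^s)$ is therefore $\pm\sum(-1)^j$, taken over those $j$ in at most two intervals for which $j(3j+1)/2$ lies in a given class modulo $s$. This last condition has period $2s$ in $j$. Write $2s=2^es'$ with $s'$ odd, and define an involution $j\mapsto j'$ modulo $2s$ by
\[
j'\equiv j\pmod{s'},\qquad3(j+j')+1\equiv0\pmod{2^e}.
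\]
It preserves the class, because $2s$ divides $(j-j')(3(j+j')+1)$, and it changes the parity of $j$. So the sum over a full period is zero, and the coefficients of $R_k/(1-x^s)$ are $O(1)$.

Next let $M,M'$ be any two of $z$, $zq^a$, $q^b/z$. The coefficient of a monomial $p$ in $T_k/((1-M)(1-M'))$ is $\pm\sum(-1)^j$, taken over those $j$ for which $pz^jq^{-t_j}=M^iM'^{\,i'}$ with integers $i,i'\ge0$. Here $i$ and $i'$ are polynomials in $j$ of degree at most $2$, so their nonnegativity confines $j$ to a bounded number of intervals. Their integrality is a condition on $j$ with a fixed even period. One of $M,M'$ has the form $z^eq^c$ with $e=\pm1$. The reflection $j\mapsto-2ec-1-j$ multiplies $q^{t_j}z^{-j}$ by an integral power of this monomial, so it preserves integrality, and it changes parity. These coefficients too are therefore $O(1)$.

16. We also need a lower bound for an alternating sum. Write $y^+=\max(y,0)$. Suppose that the differences $y_j-y_{j+1}$ of a real sequence $y_k,y_{k+1},\dots$ are nondecreasing and lie between $j/K$ and $Kj$, where $K\ge1$. We claim that, when $k$ is large in terms of $K$,
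\[
\sum_{j\ge k}(-1)^{j-k}(2j+1)y_j^+\ge\kappa\,(2k+1)y_k^+,\tag{11}
\]
where $\kappa>0$ depends only on $K$.

Put $\Delta_j=y_j^+-y_{j+1}^+$, so that $\sum\Delta_j=y_k^+$. Summation by parts turns the left side of (11) into
\[
2k\sum_{j-k\text{ even}}\Delta_j+\sum_{j\ge k}(-1)^{j-k}(j+1-k)\Delta_j.
\]
If $\Delta_j>0$, then $\Delta_i=y_i-y_{i+1}$ for all $i<j$. Hence
\[
\Delta_i\ge\frac{i}{K^2j}\,\Delta_j\qquad(k\le i\le j).
\]
In particular $\Delta_{j+1}\le2K^2\Delta_j$, so the sum over even $j-k$ is at least $y_k^+/(1+2K^2)$. Summing the displayed inequality over $i$ gives $(j+1-k)\Delta_j\le2K^2y_k^+$. The nonzero numbers $(j+1-k)\Delta_j$ increase, except possibly the last, so their alternating sum is at least $-2K^2y_k^+$. The left side of (11) is thus at least
\[
\Bigl(\frac{2k}{1+2K^2}-2K^2\Bigr)y_k^+,
\]
which proves the claim.

17. We begin with Euler's series. The coefficient of $x^N$ in $R_k/(1-x)^3$ is
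\[
\sum_{j\ge k}(-1)^{j-k}\sum_{|i|\le j}(N+1-3t_j-i)^+.
\]
Replace each inner sum by the integral
\[
\frac{2j+1}2\int_{-1}^1y_j^+\,d\sigma,\qquad y_j=N+1-3t_j-\sigma(j+\tfrac12).
\]
This changes the total by at most $1/8$, since a change occurs only where $3t_j+i=N+1$, and this holds for at most one pair $(i,j)$. Let $N=g_k+n$. For $n\le2k$ only $j=k$ contributes to the coefficient. For $n\ge k$ the term $j=k$ is at least $kn/2$. So by (11), when $k$ is large, the coefficient is always nonnegative, and is $\gg kn$ for $n\ge k$. Repeated summation shows that, for fixed $r\ge3$, the coefficient of $x^{g_k+n}$ in $R_k/(1-x)^r$ is $\gg kn^{r-2}$ for $n>2k$.

Now let $s_1,\dots,s_r$ have greatest common divisor $1$, with $r\ge3$, and put
\[
X=\frac{R_k}{(1-x^{s_1})\cdots(1-x^{s_r})}.
\]
For $n\le2k$ the coefficient of $x^{g_k+n}$ in $X$ counts partitions of $n$, and is nonnegative.

Let $n>2k$. By \S15, each $(1-x^{s_i})X$ is a series with bounded coefficients divided by $r-2$ factors, so its coefficients up to $x^{g_k+n}$ are $O(n^{r-2})$. The same holds for $(1-x)X$, because $1-x$ is a polynomial combination of the $1-x^{s_i}$. Since
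\[
\frac{R_k}{(1-x)^r}=X\prod_i(1+x+\dots+x^{s_i-1}),
\]
the series $s_1\cdots s_rX$ differs from $R_k/(1-x)^r$ by a fixed polynomial times $(1-x)X$. Its coefficient of $x^{g_k+n}$ is thus a quantity $\gg kn^{r-2}$ plus an error $O(n^{r-2})$. Hence $X\succeq0$ for large $k$.

18. We turn to $P$. Let the factors be $1-z$ and $1-M_1,\dots,1-M_r$, where $r\ge3$, $M_i=z^{e_i}q^{a_i}$, and the conditions of \S14 hold. Number them so that $M_1=zq^a$ and $M_2=q^b/z$ with $a$ and $b$ as small as possible. Then
\[
a_i-ae_i\ge1,\qquad a_i+be_i\ge1\qquad(i\ge3).
\]
From now on identify $z^mq^N$ with the point $(m,N)$, and define its \emph{depth} as
\[
N-t_k-\max\bigl(0,\ a(m-k),\ -b(m+k)\bigr).
\]
Multiplication by $M_1$ or $M_2$ does not lower the depth, and multiplication by any other $M_i$ raises it by at least $1$. The monomials of $H$ with $j=k$ have depth $0$. Those with $j>k$ have depth at least $(j-k)(k+1-\max(a,b))$, which exceeds $k/2$ when $k$ is large. Put
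\[
Y=\frac H{(1-M_1)(1-M_2)},\qquad X=\frac Y{(1-M_3)\cdots(1-M_r)}.
\]
The coefficients of $X$ at depth at most $k/2$ are then nonnegative. So fix a point $p=(m,N)$ of depth $\delta>k/2$.

By \S15, the series $(1-z)Y$, $(1-M_1)Y$ and $(1-M_2)Y$ have bounded coefficients, and they vanish at depths below $-a$. The same then holds for $(1-q^{a+b})Y$, so the coefficients of $Y$ grow at most linearly with the depth. Each division by a factor $1-M_i$ with $i\ge3$ raises the order of growth by at most one. Therefore, for each $M$ among $z,M_1,\dots,M_r$, the coefficients of $(1-M)X$ within a bounded distance of $p$ are $O(\delta^{r-2})$. These monomials generate the whole lattice $\mathbb Z^2$, since the $a_i$ have greatest common divisor $1$. Hence the coefficients of $X$ within a bounded distance of $p$ differ from the coefficient $X(p)$ by $O(\delta^{r-2})$.

19. We may therefore replace $X(p)$ by an average.\footnote{This is the usual passage from a vector partition function to a volume, familiar from the work of Dahmen and Micchelli on box splines.} Regard the coefficients of $X$ and $H$ as step functions on $\mathbb R^2$, constant on the unit squares centred at lattice points. The mean of $X(p-\sum\lambda_iM_i)$ over $\lambda\in[0,1]^r$ equals the integral of $H(p-\sum\lambda_iM_i)$ over $\lambda\in[0,\infty)^r$. Thus
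\[
X(p)=\sum_{j\ge k}(-1)^{j-k}V_j+O(\delta^{r-2}),
\]
where $V_j$ is the volume of the set of $\lambda\ge0$ for which
\[
p-\sum\lambda_iM_i=\bigl(\sigma(j+\tfrac12),\ t_j+\eta\bigr)\quad\text{with }|\sigma|\le1,\ |\eta|\le\tfrac12.
\]

Use $\sigma,\eta$ as variables in place of $\lambda_1,\lambda_2$, and put
\[
(m_j,N_j)=p-\sum_{i\ge4}\lambda_iM_i-\bigl(\sigma(j+\tfrac12),\ t_j+\eta\bigr).
\]
The conditions $\lambda_1,\lambda_2\ge0$ become
\[
\lambda_3\le y_j,\qquad y_j=\min\Bigl(\frac{N_j-am_j}{a_3-ae_3},\ \frac{N_j+bm_j}{a_3+be_3}\Bigr),
\]
and so
\[
V_j=\frac{2j+1}{2(a+b)}\int y_j^+\,d\sigma\,d\eta\,d\lambda_4\cdots d\lambda_r.
\]
Both numerators in $y_j$ are concave in $j$, and each decreases by $j+O(1)$ from $j$ to $j+1$. Hence for large $k$ the sequence $y_j$ satisfies the hypotheses of \S16, with $K$ depending only on the set of factors. By (11), $\sum(-1)^{j-k}V_j\ge\kappa V_k$.

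To estimate $V_k$, let $m_0$ be the point of $[-k,k]$ nearest to $m$. Then $N-t_k-w(m-m_0)=\delta$, with $w$ as in (3). Restrict the integral to
\[
|\sigma(k+\tfrac12)-m_0|\le\varepsilon k,\qquad0\le\lambda_i\le\varepsilon\delta\quad(i\ge4),
\]
where $\varepsilon>0$ is small and fixed. This region has measure $\gg\delta^{r-3}$. Since $k<2\delta$, both numerators in $y_k$ are at least $\delta/2$ on it. Thus $V_k\gg k\delta^{r-2}$. For large $k$ the main term exceeds the error, and $X(p)>0$.

20. Together with the necessary conditions of \S14, this gives the complete answer for late remainders.

\medskip
\noindent\textbf{Theorem 2.}
\begin{enumerate}
\item[(a)] \emph{If a set of factors of $E$ has at least three members, and their exponents have greatest common divisor $1$, then it suffices for $R_k$ for all large $k$. Any other set of factors suffices for no $R_k$.}
\item[(b)] \emph{A set of factors of $P$ suffices for $T_k$ for all large $k$ if and only if it has at least four members, it contains $1-z$ and factors $1-zq^a$ and $1-q^b/z$ with $a,b\ge1$, and its exponents of $q$ have greatest common divisor $1$.}
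\end{enumerate}

21. For example, $1-x^6$, $1-x^{10}$, $1-x^{15}$ suffice for all late remainders of Euler's series, although no two of the exponents are coprime. The restriction to large $k$ cannot be dropped: the coefficient of $x^{11}$ in $R_1/((1-x)(1-x^2)(1-x^4))$ is $-1$. For the sets in Theorem 1 we know exactly which $k$ are allowed. For a general set we have not determined the least $k$ from which it suffices.

\end{document}
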